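\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[The staircase reduction and the $n!$ result]
{Elementary proofs of the staircase reduction and of the $n!$ result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Thomsen proved that the $n!$ result for all partitions follows
from the case of the staircases. We derive their theorem from the expansion
of one determinant, without the Hilbert scheme and without induction.
By a separate argument we prove the $n!$ result itself, using only linear
algebra and compactness. This second proof rests on a commutator relation
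from the recent proof by Griffeth, but needs no Cherednik algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a partition of a positive integer $n$, let
$(a_1,b_1),\dots,(a_n,b_n)$ be the cells of its diagram, and let
$\Delta_\sigma$ be the determinant of the matrix
$(X_i^{a_j}Y_i^{b_j})_{1\le i,j\le n}$. The ring
$R_n:=\C[X_1,\dots,X_n,Y_1,\dots,Y_n]$ acts on itself by differentiation,
and we write $A_\sigma$ for its quotient by the annihilator of
$\Delta_\sigma$. The {\it $n!$ result for $\sigma$} is the statement
$\dim A_\sigma=n!$.

Garsia and Haiman \cite{GH1,GH2} conjectured this equality and proved that
$\dim A_\sigma\le n!$. Haiman \cite{H} settled the conjecture through the
geometry of the Hilbert scheme of points in the plane. Soon afterwards Kumar
and Thomsen proposed a generalization to all simple Lie algebras, and proved
that the $n!$ result for every partition follows from the $n!$ result for the
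staircases $\mathfrak s_m=(m,m-1,\dots,1)$ (cf.\ \cite{KT}, Theorem 7). They
restate the problem as a rank condition on the Hilbert scheme and run an
induction which alternates between Borel's fixed point theorem and a flat
family adding one cell. Their reduction is quoted in \cite{ES,KM}. We know of
no other proof of it, short of proving the $n!$ result.

Our first purpose is to give a direct proof of this reduction. If the diagram
of $\sigma$ lies in that of $\mathfrak s_m$ and $N=m(m+1)/2$, we show that
$$\frac{\dim A_{\mathfrak s_m}}{N!}\ \le\ \frac{\dim A_\sigma}{n!}\ \le\ 1$$
(cf.\ Theorem \ref{staircase}). The proof consists of bordering the matrix of
$\Delta_\sigma$ with exponentials and expanding the determinant.

Our second purpose is to prove the $n!$ result itself by elementary means
(cf.\ Theorem \ref{nfactorial}). The shortest earlier proof known to us is due
to Griffeth \cite{Gr2}. He starts from an irreducible module of the rational
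Cherednik algebra, which carries the regular representation of $S_n$ by
\cite{EG}. He gives it a Kempf--Ness metric and rotates the generators into
commuting operators. These satisfy a commutator relation with their adjoints,
which determines the head and the socle of the module. He then constructs a
second grading, and reaches $A_\sigma$ through the main theorem of \cite{Gr1}
and a characterization of $A_\sigma$ due to Haiman.

Three ingredients of our proof are found in \cite{Gr2}: the commutator
relation, the use of a trace identity to obtain many equations from one, and
the positivity argument for the head and the socle. What is new is the source
of the operators. We obtain them as limits of conjugates of diagonal matrices
(cf.\ Proposition \ref{existence}), and we prove the relation directly for
commuting operators (cf.\ Proposition \ref{identity}). The limit visibly
satisfies the monomial equations attached to $\sigma$, so it can be identified
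with $A_\sigma$ in a few lines. This removes the Cherednik algebra and its
representation theory, the Kempf--Ness theorem, the rotation, the second
grading and the appeal to \cite{Gr1}.

Section \ref{sec:stair} contains the reduction. Sections \ref{sec:systems} and
\ref{sec:algebra} contain the proof of the $n!$ result. Neither part uses the
other, and no result from the references is assumed in either. We do not
address the conjectures made in \cite{KT}.

\section{Preliminaries}

For a partition $\sigma:\sigma_0\ge\sigma_1\ge\cdots$ of $n$, extended by
zeros, put
$$D_\sigma:=\{(a,b)\in\mathbb Z_{\ge0}^2: a<\sigma_b\}
=\{(a_1,b_1),\dots,(a_n,b_n)\}.$$
This set is stable under decreasing either coordinate. For the staircase,
$D_{\mathfrak s_m}=\{(a,b):a+b<m\}$. The group $S_n$ acts on $R_n$ by
permuting the pairs $(X_i,Y_i)$. For $f\in R_n$, let $f(\partial)$ be the
corresponding constant coefficient differential operator. Then
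$$A_\sigma=R_n/K_\sigma,\qquad
K_\sigma:=\{f\in R_n: f(\partial)\Delta_\sigma=0\}.$$

For a formal power series $F$, let $d(F)$ be the dimension of the span of $F$
and its partial derivatives of all orders. Thus
$\dim A_\sigma=d(\Delta_\sigma)$ and $d(F+G)\le d(F)+d(G)$. For
$f_1,\dots,f_n\in\C[[X,Y]]$ we write
$$f_1\wedge\dots\wedge f_n:=\det\bigl(f_j(X_i,Y_i)\bigr)_{1\le i,j\le n}.$$
The {\it lowest term} of a nonzero power series is its nonzero homogeneous
component of least degree.

\section{Comparison with the staircase partition}
\label{sec:stair}

\begin{lem}
\label{lowest}
If $f_j\in\C[[X,Y]]$ has lowest term $X^{a_j}Y^{b_j}$ for $1\le j\le n$, then
$d(\Delta_\sigma)\le d(f_1\wedge\dots\wedge f_n)$.
\end{lem}

\begin{proof}
The series $F=f_1\wedge\dots\wedge f_n$ has lowest term $\Delta_\sigma$.
Choose $d(\Delta_\sigma)$ monomials $g$ for which the polynomials
$g(\partial)\Delta_\sigma$ are linearly independent. These polynomials are the
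lowest terms of the series $g(\partial)F$, which are therefore linearly
independent too.
\end{proof}

\begin{thm}
\label{staircase}
Let $\sigma$ be a partition of $n$, let $m$ be such that
$D_\sigma\subseteq D_{\mathfrak s_m}$, and put $N=m(m+1)/2$. Then
$$\frac{\dim A_{\mathfrak s_m}}{N!}\ \le\ \frac{\dim A_\sigma}{n!}\ \le\ 1 .$$
In particular, the $n!$ result for the staircase partitions implies the $n!$
result for all partitions.
\end{thm}

\begin{proof}
For the right inequality, apply Lemma \ref{lowest} to
$f_j=(e^X-1)^{a_j}(e^Y-1)^{b_j}$. These series lie in the span of the $n$
exponentials $e^{aX+bY}$, $(a,b)\in D_\sigma$. So
$f_1\wedge\dots\wedge f_n$ is a multiple of the wedge of those exponentials,
and hence a linear combination of $n!$ exponentials of linear forms. Each of
these has $d=1$, which gives $d(\Delta_\sigma)\le n!$.

For the left inequality, put $k=N-n$ and $g_r=e^{\lambda_rX+\mu_rY}$ for
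$1\le r\le k$. The coefficients in $g_1,\dots,g_k$ of the monomials $X^aY^b$,
$(a,b)\in D_{\mathfrak s_m}\setminus D_\sigma$, form the $k\times k$ matrix
$(\lambda_r^a\mu_r^b/a!\,b!)$. Its determinant is a nonzero polynomial in the
$\lambda_r,\mu_r$, and we choose these numbers so that it does not vanish.
Then the $N$ series
$$X^{a_1}Y^{b_1},\ \dots,\ X^{a_n}Y^{b_n},\ g_1,\ \dots,\ g_k$$
project to a basis of $\C[[X,Y]]/(X,Y)^m$. Let $F$ be their wedge. An
invertible linear change turns them into series with lowest terms $X^aY^b$,
$a+b<m$, and multiplies $F$ by a nonzero constant. So
$d(\Delta_{\mathfrak s_m})\le d(F)$ by Lemma \ref{lowest}.

Now expand $F$ along its last $k$ columns. There are $N!/n!$ terms. Up to sign,
each is $\Delta_\sigma$ in $n$ of the $N$ pairs of variables, multiplied by the
exponential of a linear form in the other $k$ pairs. Such a term has
$d=d(\Delta_\sigma)$. Hence $d(F)\le (N!/n!)\,d(\Delta_\sigma)$.

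The last assertion follows because every diagram lies in some staircase.
\end{proof}

\begin{remark}
(a) The right inequality is the bound of \cite{GH1,GH2}, and its proof above is
their orbit argument in dual form. Lowest terms of spaces of exponentials are
also familiar from interpolation theory \cite{BR}.

(b) The idea of adjoining reduced points and using semicontinuity is that of
\cite{KT}, where the points are adjoined one at a time. The $g_r$ correspond to
$k$ general points adjoined at once. The limit is then already the staircase,
which is why no fixed point theorem or induction is needed.
\end{remark}

\section{Commuting operators on the regular representation}
\label{sec:systems}

Let $E=\C[S_n]$, with $S_n$ acting by left multiplication. Give $E$ the
Hermitian inner product, linear in the first variable, for which the group
elements are orthonormal. For an operator $P$ on $E$, write $P^*$ for its
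adjoint and $\|P\|^2=\tr(PP^*)$. Every $w\in S_n$ is unitary, the
transpositions $\tau_{ij}$ are self-adjoint, and $\tr w=0$ for $w\ne1$.

\begin{defn}
A {\it system} is a tuple $z=(z_1,\dots,z_{2n})=(x_1,\dots,x_n,y_1,\dots,y_n)$
of pairwise commuting operators on $E$ such that $wx_iw^{-1}=x_{w(i)}$ and
$wy_iw^{-1}=y_{w(i)}$ for all $w\in S_n$ and all $i$. It is {\it balanced} if
the operator
$$H(z):=\sum_{r=1}^{2n}[z_r^*,z_r]-2\sum_{i<j}\tau_{ij}$$
is zero.
\end{defn}

For any system, $H(z)$ is self-adjoint, has trace zero and commutes with $S_n$.

\subsection{Deformation}

\begin{lem}
\label{bounded}
A set of systems is bounded if $\|H(z)\|$ and the eigenvalues of the $z_r$ are
bounded on it.
\end{lem}

\begin{proof}
As the $z_r$ commute, there is an orthonormal basis of $E$ in which their
matrices $(z_r(p,q))$ are all upper triangular. Put $M=\sum_r[z_r^*,z_r]$. Then
$M(q,q)=\sum_{r,p}\bigl(|z_r(p,q)|^2-|z_r(q,p)|^2\bigr)$, so that
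$$\sum_r\sum_{p<q}(q-p)\,|z_r(p,q)|^2=\sum_q q\,M(q,q)\le (n!)^2\,\|M\|.$$
Since $M-H(z)$ does not depend on $z$, the entries above the diagonal are
bounded. The diagonal entries are eigenvalues.
\end{proof}

\begin{prop}
\label{existence}
For any partition $\sigma$ of $n$ there is a balanced system such that
\begin{equation}
\label{monomial}
x_i^ay_i^b=0\qquad\text{for all $i$ and all }(a,b)\notin D_\sigma .
\end{equation}
\end{prop}

\begin{proof}
Fix $0<\varepsilon\le1$. Let $\Omega_\varepsilon\subset(\C^2)^n$ consist of the
$n!$ orderings of the set $\varepsilon D_\sigma$. Let $Z_\varepsilon$ be the set
of systems $z$ such that $f(z)=0$ for every $f\in R_n$ vanishing on
$\Omega_\varepsilon$. It is closed, and it is stable under conjugation by
invertible operators commuting with $S_n$. It is not empty, as it contains the
diagonal system given on the basis vectors $w$ of $E$ by
$$x_i(w)=\varepsilon\,a_{w^{-1}(i)}\,w,\qquad
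y_i(w)=\varepsilon\,b_{w^{-1}(i)}\,w .$$

Any $z\in Z_\varepsilon$ makes $E$ a module over the algebra of functions on
$\Omega_\varepsilon$. So $E$ is a direct sum of joint eigenspaces indexed by
$\Omega_\varepsilon$, and all eigenvalues of the $z_r$ lie in $[0,n]$. The group
$S_n$ permutes these $n!$ eigenspaces transitively, so they are lines. It
follows that an operator commuting with the $z_r$ and with $S_n$ is a scalar.

By Lemma \ref{bounded}, the function $\|H\|^2$ attains its minimum on
$Z_\varepsilon$ at some point $z$. Put $h=H(z)$. The curve
$z(t)=e^{th}ze^{-th}$, $t\in\R$, lies in $Z_\varepsilon$, and its velocity at
$t=0$ is $\dot z_r=[h,z_r]$. Since
$\tr(h[\dot z_r^*,z_r])=\tr(\dot z_r^*[z_r,h])=-\|\dot z_r\|^2$, we get
$$0=\frac{d}{dt}\Big|_{t=0}\|H(z(t))\|^2
=4\operatorname{Re}\sum_r\tr\bigl(h[\dot z_r^*,z_r]\bigr)
=-4\sum_r\|[h,z_r]\|^2 .$$
Thus $h$ commutes with the $z_r$ and with $S_n$. It is a scalar of trace zero,
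so $h=0$.

Each $Z_\varepsilon$ therefore contains a balanced system. By Lemma
\ref{bounded} these systems are bounded independently of $\varepsilon$. Along
some sequence $\varepsilon\to0$ they converge, and the limit is a balanced
system. If $(a,b)\notin D_\sigma$, then every $(p,q)\in D_\sigma$ has $p<a$ or
$q<b$. Hence the polynomial
$$\prod_{p=0}^{a-1}(X_i-\varepsilon p)\prod_{q=0}^{b-1}(Y_i-\varepsilon q)$$
vanishes on $\Omega_\varepsilon$, and so at every $z\in Z_\varepsilon$. In the
limit this gives \eqref{monomial}.
\end{proof}

\subsection{A trace identity}

For $u\in\R^n$ put $x_u=\sum_i u_ix_i$ and $y_u=\sum_i u_iy_i$.

\begin{prop}
\label{identity}
A balanced system satisfies, for every $u\in\R^n$,
\begin{equation}
\label{relation}
[x_u^*,x_u]+[y_u^*,y_u]=\sum_{i<j}(u_i-u_j)^2\,\tau_{ij}.
\end{equation}
\end{prop}

\begin{proof}
For $n\times n$ arrays $F=(F_{ij})$ and $G=(G_{ij})$ of operators on $E$, put
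$$F(u)=\sum_{i,j}u_iu_jF_{ij},\qquad
B(F,G)=\sum_{i,j}\tr\bigl(F_{ij}G_{ji}-F_{ii}G_{jj}\bigr).$$
The form $B$ is symmetric and bilinear. Define arrays $Q$ and $\kappa$ by
$$Q_{ij}=[x_i^*,x_j]+[y_j^*,y_i],\qquad
\kappa_{ij}=-\tau_{ij}\ \ (i\ne j),\qquad
\kappa_{ii}=\sum_{j\ne i}\tau_{ij}.$$
The two sides of \eqref{relation} are $Q(u)$ and $\kappa(u)$, so it is enough
to show that $P=Q-\kappa$ vanishes. We have $P_{ji}=P_{ij}^*$ and
$\sum_iP_{ii}=H(z)=0$. Therefore
$$\sum_{i,j}\|P_{ij}\|^2=B(P,P)=B(Q,Q)-2B(Q,\kappa)+B(\kappa,\kappa).$$
We show that $B(Q,Q)\le0$ and that the other two terms are zero.

For any four operators we have
$$\tr\bigl([f,g][f',g']\bigr)=\tr\bigl(fgf'g'+fg'f'g-fgg'f'-ff'g'g\bigr),$$
and this is unchanged on interchanging $g$ and $g'$ if they commute. We apply
this with $g,g'$ among the $z_r$. The terms of $B(Q,Q)$ involving only the
$x$'s then cancel, and so do those involving only the $y$'s. Put
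$T_{ij}=[x_i^*,y_j]$, so that $T_{ij}^*=[y_j^*,x_i]$. The same interchange in
the mixed terms gives
\begin{align*}
B(Q,Q)&=2\sum_{i,j}\tr\bigl([x_i^*,x_j][y_i^*,y_j]-[x_i^*,x_i][y_j^*,y_j]\bigr)\\
&=2\sum_{i,j}\tr\bigl(T_{ij}T_{ji}^*-T_{ij}T_{ij}^*\bigr)
=-\sum_{i,j}\|T_{ij}-T_{ji}\|^2\le0 .
\end{align*}

Now let $F$ be $Q$ or $\kappa$, and let $e_1,\dots,e_n$ be the standard basis of
$\R^n$. Collecting the terms which contain each transposition, we find
$$B(F,\kappa)=\sum_{k<l}
\tr\Bigl(\bigl(F(e_k-e_l)-2\textstyle\sum_iF_{ii}\bigr)\,\tau_{kl}\Bigr).$$
The sum of the $F(u)$ over any orthonormal basis of $\R^n$ is $\sum_iF_{ii}$.
Take a basis containing $(e_k-e_l)/\sqrt2$. The summand for $k<l$ becomes
$-2\sum_u\tr(F(u)\tau_{kl})$, where $u$ runs over the other basis vectors, all
of which have $u_k=u_l$. For such $u$, the transposition $\tau_{kl}$ commutes
with $x_u$ and $y_u$, so
$$\tr\bigl(Q(u)\tau_{kl}\bigr)
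=\tr\bigl(x_u^*[x_u,\tau_{kl}]+y_u^*[y_u,\tau_{kl}]\bigr)=0 .$$
Also $\kappa(u)$ is a combination of transpositions other than $\tau_{kl}$, so
$\tr(\kappa(u)\tau_{kl})=0$. Hence $B(Q,\kappa)=B(\kappa,\kappa)=0$.
\end{proof}

\begin{remark}
(a) The orbit $\Omega_\varepsilon$ and the products vanishing on it come from
\cite{GH1,GH2}. The equation $H=0$ is a moment map equation, and its
solvability on $Z_\varepsilon$ is an instance of King's version \cite{Ki} of the
Kempf--Ness theorem \cite{KN}. Estimates like Lemma \ref{bounded} are standard
for Higgs fields (cf.\ \cite{Si}). Here that one estimate supplies both the
solution and its limit.

(b) The relation $Q=\kappa$ is the one that Griffeth obtains for his rotated
operators (\cite{Gr2}, Section 2). He uses a trace identity to show that those
operators commute. The computation above runs in the opposite direction, from
commutativity to the relation.
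\end{remark}

\section{A realization of the algebra $A_\sigma$}
\label{sec:algebra}

\begin{thm}[$n!$ result]
\label{nfactorial}
For every partition $\sigma$ of $n$, the $S_n$-module $A_\sigma$ is the regular
representation. In particular, $\dim A_\sigma=n!$.
\end{thm}

We need one more lemma. For $1\le k<n$ put $C_k=\sum_{i\le k<j}\tau_{ij}$.

\begin{lem}
\label{trivial}
Let $U$ be a finite dimensional unitary representation of $S_n$ such that
$\langle C_kv,v\rangle\ge0$ for all $v\in U$ and all $k$. Then $S_n$ acts
trivially on $U$.
\end{lem}

\begin{proof}
Suppose not. Passing to the orthogonal complement of the invariants, we may
assume that $U\ne0$ and $U^{S_n}=0$. Let $k$ be maximal such that $S_k$ fixes
some $v\ne0$ in $U$. Then $1\le k<n$. For $j>k$, the vector
$v+\sum_{i\le k}\tau_{ij}v$ is $k+1$ times the average of $v$ over the
permutations of $\{1,\dots,k,j\}$. It is fixed by a conjugate of $S_{k+1}$, so
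it is zero. Summing over $j$ gives $C_kv=-(n-k)v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nfactorial}]
Take a system $z$ as in Proposition \ref{existence}, and let $f\in R_n$ act on
$E$ by $f(z)$. By \eqref{monomial}, the ideal $\mathfrak m$ generated by the
variables acts nilpotently. So the $S_n$-stable subspaces
$$U_+=(\mathfrak mE)^\perp=\bigcap_r\ker z_r^*,\qquad
U_-=\bigcap_r\ker z_r$$
are nonzero, and every nonzero $R_n$-submodule of $E$ contains a nonzero vector
of $U_-$.

For $u=e_1+\dots+e_k$, relation \eqref{relation} gives
$$\langle C_kv,v\rangle
=\|x_uv\|^2+\|y_uv\|^2-\|x_u^*v\|^2-\|y_u^*v\|^2 .$$
This is nonnegative on $U_+$ and nonpositive on $U_-$. By Lemma \ref{trivial},
$S_n$ acts trivially on $U_+$ and on $U_-\otimes\sgn$. The trivial and sign
representations each occur once in $E$. Hence $U_+=\C v_+$ and $U_-=\C v_-$,
with $v_+$ invariant and $v_-$ alternating. Iterating $E=\C v_++\mathfrak mE$,
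we see that the $S_n$-equivariant map
$$\pi:R_n\to E,\qquad \pi(f)=f(z)v_+,$$
is surjective. It remains to show that $\ker\pi=K_\sigma$.

Consider the two nonzero linear forms on $R_n$ given by
$$\ell(f)=\langle\pi(f),v_-\rangle,\qquad
\ell'(f)=\bigl(f(\partial)\Delta_\sigma\bigr)(0).$$
Both transform by the sign character. So both vanish on a monomial
$\prod_iX_i^{p_i}Y_i^{q_i}$ in which two of the pairs $(p_i,q_i)$ coincide.
Both also vanish if some $(p_i,q_i)\notin D_\sigma$, the first by
\eqref{monomial} and the second by the definition of $\Delta_\sigma$. The
remaining monomials form a single $S_n$-orbit. Therefore $\ell$ and $\ell'$
are proportional.

If $\pi(f)\ne0$, then the submodule $\pi(R_nf)$ contains $v_-$. Consequently
$$\pi(f)=0\iff\ell(R_nf)=0\iff\ell'(R_nf)=0\iff f(\partial)\Delta_\sigma=0,$$
where the last equivalence is Taylor's formula. Thus $\pi$ induces an
isomorphism $A_\sigma\simeq E$ of $S_n$-modules.
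\end{proof}

\begin{remark}
The determination of $U_+$ and $U_-$ from the signs of the $C_k$ is the argument
of \cite{Gr2}, Section 3. Lemma \ref{trivial} takes the place of a calculation
with contents used there.
\end{remark}

\end{document}
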